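\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Finite graphs as singular sets: a short proof]{A short proof that every finite graph is the singular set of a calibrated $3$-d area-minimizing surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Zhenhua Liu: on every closed $6$-manifold with $b_3\neq0$, every finite graph is the singular set of a calibrated $3$-dimensional area-minimizing surface in some smooth metric. Near the graph, the surface is a union of explicit smooth sheets, the calibration is the constant special Lagrangian form, and the metric is given by a product of complex shears. The proof also works in all higher ambient dimensions and for every closed subset of a finite graph.
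\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By an area-minimizing surface we mean an integral cycle with the least mass in its homology class. Almgren \cite{A} and De Lellis--Spadaro \cite{DS} proved that such a surface of dimension $n$ is smooth away from a closed set of dimension at most $n-2$. When $n=2$ the singular points are isolated \cite{Ch}. So $n=3$ is the first dimension in which the singular set can have an interesting shape.

Liu \cite{L} showed that this shape can be any finite graph. His proof, which builds on ideas of Bryant and De Lellis, puts a special Lagrangian cone at each vertex and bridges the cones along the edges. The bridges destroy the calibration, and both the form and the metric then have to be repaired. In later work he produced fractal singular sets by partially separating two intersecting sheets \cite{L1,L3}. He also realized those compact subsets of a graph that contain a neighborhood of every vertex \cite[Theorem 1.7]{L2}.

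We give a more direct construction, in which the form near the singular set is never altered. The case $d=6$ of the following statement is \cite[Theorem 1.1]{L}.

\begin{thm}\label{main}
Let $M$ be a closed smooth manifold of dimension $d\ge6$, orientable or not, with $b_3(M)\neq0$. Let $G$ be a finite graph, connected or not. Then $M$ carries a smooth metric $g$, a smooth calibration $\psi$, and a $3$-dimensional integral cycle $N$ calibrated by $\psi$, hence homologically area-minimizing, whose singular set is an embedding of $G$.
\end{thm}

\begin{rem}\label{rirr}
The surface $N$ is connected. It is also irreducible: every $3$-dimensional integral cycle supported in $N$ is an integer multiple of $N$.
\end{rem}

\begin{rem}\label{rtw}
For $d=6$, near the singular set, $g$ and $\psi$ are the pointwise pullbacks of the Euclidean metric and the special Lagrangian form by a smooth field of matrices in $SL(3,\C)\subset GL(6,\R)$. This is the twisted special Lagrangian structure of \cite[Remark 3]{L}.
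\end{rem}

\begin{rem}\label{rcl}
The singular set can also be any prescribed closed subset of the embedded graph.
\end{rem}

\begin{rem}
Our surface is immersed, so its tangent cones are sums of planes, whereas the surfaces of \cite{L} have a non-flat cone at each vertex. The theorem does not require such cones, but Section \ref{cones} shows how to add them.
\end{rem}

\subsection{Sketch of the proof}
Draw $G$ with straight edges in $\R^3\subset\C^3$. Through each edge we pass a special Lagrangian plane, which meets $\R^3$ in a whole line. Beyond the two ends of the edge, we lift this plane off $\R^3$, and we tilt it so that $dz_1\wedge dz_2\wedge dz_3$ stays real on it. A single complex shear then makes its tangent planes special Lagrangian again. A shear has determinant one, so it changes the metric and leaves the form alone. At the ends of the edge, the shear equals the identity to infinite order. For this reason the shears of different edges can be cut off and multiplied together, whatever the degrees of the vertices. Finally, we close the sheets up by general position, extend the form by de Rham theory, and extend the metric by a partition of unity.

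Several ingredients come from earlier work. Twisting the special Lagrangian structure, using one plane for each edge, and removing unwanted double points by necks are ideas from \cite{L}. Lifting one sheet off another by a function with prescribed zero set is from \cite{L1}, where the calibration is a different, non-constant form. Special Lagrangian geometry for non-K\"ahler Hermitian metrics goes back to \cite[Section V.3]{HL}. The extension of the form and metric follows Zhang \cite{Z}. It uses the linear algebra of \cite[Lemmas 2.12 and 2.14]{HLf} and the convexity observed in \cite[Section 3.1]{Z1}, and we include the proofs. What appears to be new is the tilt and shear of Section \ref{arc} and the treatment of vertices in Section \ref{graph}. They replace the computer-assisted study of cones, the bridging estimates, the implicit function argument for $3$-forms, and the induction over edges in \cite{L}.

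Section \ref{not} fixes notation, Sections \ref{arc} and \ref{graph} build the local model, and Section \ref{pf} proves the theorem. Beyond textbook material, we use only Thom's theorem on representing homology classes by maps of manifolds.

\section{Notation and basic facts}\label{not}

\subsection{General set up}
Write $z=x+iy\in\C^3$ with $x,y\in\R^3$. The special Lagrangian form is $\phi=\re(dz_1\wedge dz_2\wedge dz_3)$, that is,
\[
\phi(w_1,w_2,w_3)=\re\det(w_1,w_2,w_3).
\]
A \emph{sheet} is a submanifold $\{y=\Phi(x)\}$, with $\Phi:\R^3\to\R^3$ smooth, oriented by the coordinates $x$. The sheet $\R^3=\{y=0\}$ is denoted by $L_0$.

For currents we refer to \cite{F}. A point of the support of a current is \emph{singular} unless, near that point, the current is an integer multiple of a smooth embedded submanifold.

A smooth function is \emph{flat} at a point if it vanishes there together with all its derivatives. Every closed subset of $\R$ is the zero set of a smooth function $f$ that is flat on it and has $|f'|<1$. To get $f$, sum bump functions on the complement with rapidly decreasing positive coefficients.

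\begin{lem}\label{flat}
Let $\alpha$ be smooth near $v$ and flat at $v$. Let $\chi$ be smooth on a punctured neighborhood of $v$, with each derivative bounded by a power of $|z-v|^{-1}$. Then $\chi\alpha$, extended by zero, is smooth and flat at $v$.
\end{lem}
\begin{proof}
By the Leibniz rule and Taylor's theorem, each derivative of $\chi\alpha$ is $O(|z-v|^k)$ for every $k$.
\end{proof}

\subsection{Calibrations}
A $3$-form $\psi$ has \emph{comass at most one} in a metric $g$ if $\psi\le1$ on orthonormal triples. Equivalently, for all tangent vectors $w_1,w_2,w_3$ at a common point,
\begin{equation}\label{comass}
|\psi(w_1,w_2,w_3)|^2\le\det\big(g(w_i,w_j)\big).
\end{equation}
If $\psi$ is also closed, it is a \emph{calibration}. It \emph{calibrates} the oriented planes and submanifolds on which it restricts to the volume form. A cycle whose tangent planes are almost all calibrated is area-minimizing, by Stokes' theorem \cite[Theorem II.4.2]{HL}.

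\begin{lem}\label{herm}
Let $U\subset\C^3$ be open and let $A:U\to SL(3,\C)$ be smooth. Define a metric by $g_A(w,w)=|A(z)w|^2$ for $w\in T_zU$. Then $\phi$ is a calibration in $g_A$. It calibrates the oriented plane with basis $w_1,w_2,w_3$ at $z$ whenever the vectors $A(z)w_j$ are Hermitian orthogonal and have positive real determinant.
\end{lem}
\begin{proof}
Since $\det A=1$, Hadamard's inequality gives
\[
\phi(w_1,w_2,w_3)=\re\det(Aw_1,Aw_2,Aw_3)\le|Aw_1|\,|Aw_2|\,|Aw_3|.
\]
So the comass is at most one. Under the stated condition, the $w_j$ are $g_A$-orthogonal and equality holds.
\end{proof}

\subsection{Graphs}\label{gt}
We follow the conventions of \cite{L}. Graphs have no loops or multiple edges; these can be removed by subdivision. An \emph{embedding} is an injective map under which the edges become smooth curves, no two of them tangent at a common vertex.

Take $n\ge2$ distinct points on the curve $(t,t^2,t^3)$ in $\R^3$, and let $\Ga$ be the union of the segments joining them. We call these closed segments the edges of $\Ga$. No three of the points are collinear and no four are coplanar. Hence two edges meet only at a common vertex, and they are then not parallel.

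For large $n$, the complete graph $\Ga$ contains an embedding of $G$, isolated vertices included. \emph{From now on $K$ is an arbitrary closed subset of $\Ga$.} We will realize $K$ as a singular set, which gives both Theorem \ref{main} and Remark \ref{rcl}.

\section{One arc of singularities}\label{arc}

Let $f:\R\to\R$ be smooth with $|f'|<1$. In the basic example, $f$ vanishes exactly on an interval. We construct a sheet that meets $L_0$ along the zero set of $f$, and a metric in which $\phi$ calibrates both sheets.

\subsection{Step 1. The sheet}
Put $m=(1-f')/(1+f')>0$ and
\[
L=\{\,y_1=m(x_3)x_1,\quad y_2=-x_2,\quad y_3=f(x_3)\,\}.
\]
The slope $m$ is chosen so that $(1+im)(1-i)=2(1-if')/(1+f')$. Therefore
\begin{equation}\label{phase}
(1+im)(1-i)(1+if')=\frac{2(1+f'^2)}{1+f'}>0 .
\end{equation}

\subsection{Step 2. The shear}
On all of $\C^3$ define
\[
\alpha(z)=\frac{i\,m'(x_3)\,y_1}{m(x_3)\,\big(1+if'(x_3)\big)},
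\qquad
A(z)=\begin{pmatrix}1&0&-\alpha(z)\\0&1&0\\0&0&1\end{pmatrix}\in SL(3,\C).
\]
On $L_0$ we have $y_1=0$, so $A=I$ there. The oriented coordinate frame of $L$ is
\[
(1+im,\,0,\,0),\qquad(0,\,1-i,\,0),\qquad(im'x_1,\,0,\,1+if').
\]
On $L$ we have $y_1=mx_1$, so $\alpha\cdot(1+if')=im'x_1$. Hence $A$ maps this frame to
\[
(1+im,\,0,\,0),\qquad(0,\,1-i,\,0),\qquad(0,\,0,\,1+if').
\]
These vectors are Hermitian orthogonal, and their determinant is positive by \eqref{phase}. So Lemma \ref{herm} applies to both sheets.

Finally, if $f$ is flat at $t$, then $m(t)=1$ and $m'$ is flat at $t$. We have obtained the following.

\begin{prop}\label{onearc}
The sheet $L$ and the function $\alpha$ have these properties.
\begin{enumerate}
\item $L\cap L_0=\{(0,0,t):f(t)=0\}$.
\item $\alpha=0$ on $L_0$, and $\phi$ calibrates $L_0$ and $L$ in the metric $g_A$.
\item If $f$ is flat at $t$ and $v=(0,0,t)$, then $\alpha$ is flat at $v$, and $T_vL$ is the plane $\{y=\diag(1,-1,0)\,x\}$.
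\end{enumerate}
\end{prop}

\section{A graph of singularities}\label{graph}

We now apply Proposition \ref{onearc} to all the edges of $\Ga$ at once.

\subsection{Every edge receives a sheet}
For each edge $e$, fix a unit vector $u_e\in\R^3$ along $e$. A unit vector $a_e\perp u_e$ determines a positive orthonormal frame $(a_e,b_e,u_e)$ of $\R^3$ and a symmetric matrix
\[
S_e=a_ea_e^T-b_eb_e^T .
\]

\begin{lem}\label{frames}
The $a_e$ can be chosen so that $S_e-S_{e'}$ is invertible for all distinct edges $e,e'$ with a common vertex.
\end{lem}
\begin{proof}
The choices form a torus, on which each $\det(S_e-S_{e'})$ is real analytic. So it suffices to show that none of these finitely many functions vanishes identically. Let $w$ be a unit vector orthogonal to $u_e$ and $u_{e'}$, and choose $a_e=b_{e'}=w$. Then
\[
S_e-S_{e'}=2ww^T-b_eb_e^T-a_{e'}a_{e'}^T .
\]
Since $u_e$ and $u_{e'}$ are not parallel, $b_e$ and $a_{e'}$ form a basis of $w^\perp$. So this matrix has $w$ as an eigenvector with eigenvalue $2$, and it is negative definite on $w^\perp$.
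\end{proof}

Fix such frames. Given $e$, use complex coordinates on $\C^3$ with origin at an end of $e$ and basis $(a_e,b_e,u_e)$. This change of coordinates preserves $L_0$, $\phi$ and the Euclidean metric, and it puts $e$ on the $x_3$-axis. Choose $f_e$ with $|f_e'|<1$ that has zero set $K\cap e$ and is flat there.

Section \ref{arc} gives a sheet $L_e$ and a function $\alpha_e$. In the original coordinates, write $L_e=\{y=\Phi_e(x)\}$. Its shear is $I-\alpha_e\,a_eu_e^T$. By Proposition \ref{onearc},
\begin{equation}\label{meet}
L_e\cap L_0=K\cap e ,
\end{equation}
and at each $v\in K\cap e$ the function $\alpha_e$ is flat and $D\Phi_e(v)=S_e\ne0$.

\subsection{The sheets are calibrated together}
Put $\rho_e(z)=|y-\Phi_e(x)|^2$, a smooth function with zero set $L_e$.

Let $e\ne e'$. By \eqref{meet}, $L_e\cap L_{e'}\cap L_0$ is either empty or a single vertex $v\in K\cap e\cap e'$. In the second case, Lemma \ref{frames} shows that the map $z\mapsto(y-\Phi_e(x),\,y-\Phi_{e'}(x))$ has invertible differential at $v$. Hence, for some $c>0$,
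\begin{equation}\label{lower}
\rho_e+\rho_{e'}\ge c\,|z-v|^2\quad\text{near }v .
\end{equation}
In particular $v$ is isolated in $L_e\cap L_{e'}$. So in both cases $(L_e\cap L_{e'})\setminus L_0$ is closed. Let $U$ be the complement in $\C^3$ of the union of these closed sets. It is an open neighborhood of $L_0$, and the points of $U$ that lie on more than one sheet are exactly those of $K$.

On $U$ define
\begin{equation}\label{Adef}
\beta_e=\alpha_e\prod_{e'\neq e}\frac{\rho_{e'}}{\rho_e+\rho_{e'}},
\qquad
A=\prod_e\big(I-\beta_e\,a_eu_e^T\big),
\end{equation}
with the matrices multiplied in any fixed order. A denominator in $\beta_e$ can vanish only at a vertex $v\in K\cap e$. There $\alpha_e$ is flat and \eqref{lower} holds, so $\beta_e$ extends smoothly across $v$ by Lemma \ref{flat}. Each factor of $A$ has determinant one because $a_e\perp u_e$. Thus $A:U\to SL(3,\C)$ is smooth.

Away from the vertices, and then everywhere in $U$ by continuity, we have
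\[
\beta_e=\alpha_e\ \text{ on }L_e,\qquad \beta_e=0\ \text{ on every other sheet, including }L_0 .
\]
So $A=I$ on $L_0$, and $A=I-\alpha_e\,a_eu_e^T$ on $L_e$. Whether a submanifold is calibrated by the calibration $\phi$ depends only on the metric at its own points. Lemma \ref{herm} and Proposition \ref{onearc} therefore give the local model.

\begin{prop}\label{model}
There are finitely many sheets $L_j$, an open set $U\supset K$ in $\C^3$, and a smooth map $A:U\to SL(3,\C)$ with these properties.
\begin{enumerate}
\item A point of $U$ lies on two or more sheets if and only if it lies in $K$. At each point of $K$, two of the sheets have different tangent planes.
\item In the metric $g_A$, the calibration $\phi$ calibrates every $L_j\cap U$.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{main}}\label{pf}

Replacing $M$ by a component, we may assume that it is connected. Identify an open subset of $M$ with $\C^3\times\R^{d-6}$, and place the model in $\C^3\times\{0\}$. If $d>6$, we pull $\phi$ back to this chart and replace $g_A$ by its product with the Euclidean metric of $\R^{d-6}$. Proposition \ref{model}(2) remains true, since projection to $U$ does not increase lengths.

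\subsection{Closing up the sheets}\label{close}
We use two classical facts.

\emph{Thom's theorem} \cite[Chapitre III]{T}. Every integral homology class of $M$ has a nonzero multiple of the form $F_*[\Si]$, where $\Si$ is a closed oriented manifold and $F:\Si\to M$ is continuous.

\emph{General position} \cite{W}, \cite[Chapters 2 and 3]{H}. Let $\Si$ be a closed $3$-manifold and let $D\subset\Si$ be compact. Suppose that $F:\Si\to M$ is continuous, smooth near $D$, and an immersion near the frontier of $D$. Then $F$ is homotopic, relative to $D$, to a smooth map such that:
\begin{enumerate}
\item[(a)] $F$ is an immersion at every point outside $\inte D$;
\item[(b)] $F(\Si\setminus D)$ misses $\Ga$;
\item[(c)] if $F(p)=F(q)$ with $p\ne q$ and $q\notin D$, the two branches are transverse;
\item[(d)] no three points, at least two of them outside $D$, have the same image.
\end{enumerate}
This is the transversality theorem for perturbations of $F$ on $\Si\setminus D$. The dimension counts for (a), (b) and (d) are $3<d-2$, $3+1<d$ and $9<2d$.

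\begin{lem}\label{top}
There are a closed connected oriented $3$-manifold $\Si$ and an immersion $F:\Si\to M$ such that:
\begin{enumerate}
\item $F_*[\Si]\ne0$ in $H_3(M;\R)$;
\item over some neighborhood $O$ of $K$, the map $F$ is the inclusion of the disjoint union of the oriented pieces $L_j\cap O$;
\item $F$ is injective on $\Si\setminus F^{-1}(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Thom's theorem gives a continuous map $F:\Si\to M$ satisfying (1). Passing to a component, we take $\Si$ connected.

Fix a compact neighborhood $W\subset U$ of $K$ in $\C^3$. In each sheet choose a closed ball $B_j$ whose interior contains $L_j\cap W$. Identify the $B_j$ with disjoint balls in $\Si$, preserving orientations. Any two maps from a ball to $M$ are homotopic. So by homotopy extension we may assume that $F|_{B_j}$ is the inclusion of $B_j$ in $M$. Let $D\subset\Si$ be the union of the sets $L_j\cap W\subset B_j$. By Proposition \ref{model}(1), distinct points of $D$ with the same image lie over $K$. Also, the points of $D$ over $K$ lie in $\inte D$.

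Now put $F$ in general position relative to $D$. By (b), the image of the compact set $\Si\setminus\inte D$ misses $K$, which gives (2).

Consider the pairs $p\ne q$ with $F(p)=F(q)$ and $q\notin\inte D$. They form a compact set, because $F$ is locally injective near each such $q$. In each pair at least one point lies outside $D$, so the set is discrete by (c), and hence finite. Together with (d), this shows that the multiple points off $K$ are finitely many transverse double points. If $d>6$ there are none.

If $d=6$, we remove them as follows. Near a double point, choose coordinates $\R^3\times\R^3$, away from $K$, in which the image of $F$ is the union of the two factors. Replace the unit balls of the two factors by the neck
\[
\big\{(a(s)w,\ \pm b(s)w):\ w\in S^2,\ s\in[0,1]\big\}.
\]
Here $(a,b)$ is a smooth embedded arc in $[0,1]^2\setminus\{0\}$ from $(1,0)$ to $(0,1)$ that runs along the axes near its ends. Since $w\mapsto-w$ reverses the orientation of $S^2$, one of the two signs matches the orientations of both branches. The neck is embedded, and the new $\Si$ is still connected. The homology class is unchanged, since the modification takes place in a ball.
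\end{proof}

Let $N$ be the integral cycle $F_\#[\Si]$, and let $R=F(\Si)\setminus K$. The restriction $F:\Si\setminus F^{-1}(K)\to M\setminus K$ is a proper injective immersion. So $R$ is an oriented embedded submanifold, closed in $M\setminus K$, and $N$ is integration over $R$. The closed set $F^{-1}(K)$ lies in finitely many smooth arcs of the $3$-manifold $\Si$, so $R$ is connected. Through each point of $K$ pass two sheets with different tangent planes. Hence \emph{the singular set of $N$ is exactly $K$}.

\subsection{Extending the form}\label{form}
Choose any metric $g_0$ on $M$ that equals $g_A$ near $K$, and let $\nu$ be the volume form it induces on $R$. Near $K$ we have $\nu=\phi|_R$. We look for a closed $3$-form $\psi$ on $M$ with
\begin{equation}\label{psi}
\psi=\phi\ \text{ near }K,\qquad \psi|_R=\nu .
\end{equation}

Since $N$ is nonzero in real homology, de Rham's theorem gives a closed form $\psi_0$ on $M$ with $\int_R\psi_0=\int_R\nu$. In the chart, $\phi-\psi_0=d\tau$ for some $2$-form $\tau$. Let $\zeta$ be a function with compact support in the chart and equal to $1$ near $K$. Then $\psi_1=\psi_0+d(\zeta\tau)$ equals $\phi$ near $K$. Since $N$ is a cycle, we still have $\int_R\psi_1=\int_R\nu$.

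Thus $\nu-\psi_1|_R$ has compact support and zero integral on the connected oriented $3$-manifold $R$. It therefore equals $d\sigma$ for a compactly supported $2$-form $\sigma$ on $R$. Extend $\sigma$ to a compactly supported form $\tilde\sigma$ on $M\setminus K$. Then $\psi=\psi_1+d\tilde\sigma$ satisfies \eqref{psi}.

\subsection{Extending the metric}\label{metric}
Call a metric on an open subset of $M$ \emph{admissible} if $\psi$ has comass at most one in it and it induces the same metric on $R$ as $g_0$ does.

\begin{lem}\label{local}
Every point of $M$ has a neighborhood with an admissible metric.
\end{lem}
\begin{proof}
Near $K$ use $g_0$. Near a point outside $R\cup K$ use a large multiple of $g_0$.

Near a point of $R$, choose vector fields $X_1,X_2,X_3$ on $M$ that restrict to an oriented $g_0$-orthonormal frame of $R$. The function $\psi(X_1,X_2,X_3)$ equals $1$ on $R$. Dividing $X_1$ by it, we may assume that it equals $1$ on a neighborhood of the point. Let $P$ be the span of the $X_i$. The linear map
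\[
w\mapsto\big(\psi(w,X_2,X_3),\ \psi(X_1,w,X_3),\ \psi(X_1,X_2,w)\big)
\]
sends the $X_i$ to the standard basis of $\R^3$. So its kernel $Q$ is a smooth complement of $P$, and $\psi(P,P,Q)=0$. For $\Lambda\ge1$, define a metric by making the $X_i$ orthonormal, making $Q$ orthogonal to $P$, and using $\Lambda^2g_0$ on $Q$. It induces the right metric on $R$.

Take three unit vectors $\xi_i+\eta_i$ in this metric, with $\xi_i\in P$ and $\eta_i\in Q$, and put $s=\max_i|\eta_i|$. Expand $\psi$ on them. The term with no $\eta_i$ is at most $|\xi_1||\xi_2||\xi_3|\le\sqrt{1-s^2}$. The terms with exactly one $\eta_i$ vanish. Each $\eta_i$ has $g_0$-length at most $s/\Lambda$, so on a relatively compact neighborhood the remaining terms sum to at most $Cs^2/\Lambda^2$, with $C$ independent of $\Lambda$. Hence
\[
\psi(\xi_1+\eta_1,\ \xi_2+\eta_2,\ \xi_3+\eta_3)\le1-\frac{s^2}{2}+\frac{Cs^2}{\Lambda^2}\le1
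\]
as soon as $\Lambda^2\ge2C$.
\end{proof}

Pointwise convex combinations of admissible metrics are admissible. This is clear for the induced metric on $R$. For the comass it follows from \eqref{comass}, because $\det^{1/3}$ is concave on positive semidefinite $3\times3$ matrices (Minkowski's determinant inequality).

Patch the metrics of Lemma \ref{local} by a partition of unity, using only $g_0$ near $K$. This gives an admissible metric $g$ on $M$. In it, $\psi$ is a calibration, and by \eqref{psi} it calibrates $N$. This proves Theorem \ref{main} and Remark \ref{rcl}. \qed

\medskip
Near $K$ we have $g=g_A$ and $\psi=\phi=A^*\phi$, which is Remark \ref{rtw}. For Remark \ref{rirr}, the support $F(\Si)$ is connected. Let $S$ be a $3$-dimensional integral cycle supported in it. Since $R$ is connected, the constancy theorem gives $S=kN$ off $K$ for some integer $k$. Then $S-kN$ is an integral current supported in a set of $\mathcal H^3$-measure zero, so it vanishes.

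\section{Adding non-flat cones at the vertices}\label{cones}

The proof of the theorem is complete. In this section we recover the conical points of \cite{L} as well. The Harvey--Lawson cone
\[
\mathcal C=\{|z_1|=|z_2|=|z_3|,\ z_1z_2z_3\in[0,\infty)\}
\]
is a cone over a torus. Suitably oriented, it is calibrated by $\phi$ in the Euclidean metric \cite[Section III.3]{HL}.

\begin{prop}
Let $V\subset K$ be finite, for instance the set of vertices of $G$. In Theorem \ref{main} and Remarks \ref{rirr}--\ref{rcl}, we can arrange that the tangent cone of $N$ at each $v\in V$ is a sum of planes and an $SU(3)$-rotation of $\mathcal C$.
\end{prop}
\begin{proof}
The group $SU(3)$ acts transitively on $S^5$, and $2+2<5$. So by Sard's theorem there is an $h\in SU(3)$ such that $h\mathcal C$ meets the tangent planes at $v$ of the sheets through $v$ only at the origin. Put $\mathcal C_v=v+h\mathcal C$. Near $v$, this cone meets the sheets only at $v$.

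We first adjust the metric. For each edge $e$, choose a smooth function $\kappa_e$ on $U\setminus V$ that equals $1$ on $L_e\setminus V$ and behaves as follows near each $v\in V$.
\begin{itemize}
\item If $v\notin L_e$, then $\kappa_e=0$.
\item If $v\in L_e$, then $\kappa_e$ is homogeneous of degree zero about $v$, equals $0$ on $\mathcal C_v$, and equals $1$ on a conical neighborhood of the tangent plane of $L_e$ at $v$.
\end{itemize}
In the second case $\beta_e$ is flat at $v$, so $\kappa_e\beta_e$ is smooth on $U$ by Lemma \ref{flat}. Use it in place of $\beta_e$ in \eqref{Adef}. The new $A$ has the same values on the sheets, and it equals $I$ on $\mathcal C_v$ near $v$. So near $K$, the form $\phi$ calibrates the cones as well as the sheets.

Next we adjust the proof of Lemma \ref{top}. For each $v\in V$, take one more ball in $\Si$ and a solid torus $H_v$ in its interior. Prescribe $F$ to send $H_v$ to $v$, and to map an outer collar of $H_v$ diffeomorphically onto a small punctured neighborhood of $v$ in $\mathcal C_v$, preserving orientations. Taking the radius to be $e^{-1/s}$ in the collar parameter $s$ makes this map smooth. It extends over the ball because the chart is contractible. Add $H_v$ and a shorter closed collar to $D$.

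It is still true that distinct points of $D$ with the same image lie over $K$, and that the points of $D$ over $K$ lie in $\inte D$. So the rest of that proof applies unchanged. It gives a map $F$ that satisfies (1) and (3), is an immersion off the $H_v$, and has the sheets and cones as its image near $K$. Removing solid tori does not disconnect $\Si$. So $R=F(\Si)\setminus K$ is again a connected submanifold, closed in $M\setminus K$, and $N$ has singular set $K$. Sections \ref{form} and \ref{metric} now apply word for word.
\end{proof}

\end{document}
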